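\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}

\title[The heat maximal operator]{The discrete heat semigroup for Jacobi expansions:\\ a short proof of the maximal inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the weighted inequalities of Arenas, Ciaurri, and Labarga for the maximal operator of the discrete heat semigroup associated with the Jacobi polynomials of order $(\alpha,\beta)$. By dividing the exponential function by a Chebyshev polynomial, we show that the heat kernel is at most a constant times the heat kernel of the discrete Laplacian on $\mathbb{Z}$. Hence the heat and Poisson maximal operators are pointwise controlled by the Hardy--Littlewood one, and no Calder\'on--Zygmund theory is needed. The proof covers $\alpha\ge-1/2$ and $\beta>-1$. This contains the known range $\alpha,\beta\ge-1/2$ and, for the heat semigroup, it cannot be enlarged.
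\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha,\beta>-1$ and $\mathbb{N}=\{0,1,2,\dots\}$. We write $P_n^{(\alpha,\beta)}$ for the Jacobi polynomials, as in \cite{Szego}, and $p_n^{(\alpha,\beta)}=w_n^{(\alpha,\beta)}P_n^{(\alpha,\beta)}$, with $w_n^{(\alpha,\beta)}>0$, for their normalization with respect to
\[
d\mu_{\alpha,\beta}(x)=(1-x)^\alpha(1+x)^\beta\,dx,\qquad -1<x<1.
\]
These orthonormal polynomials obey a recurrence
\[
xp_n^{(\alpha,\beta)}(x)=a_{n-1}p_{n-1}^{(\alpha,\beta)}(x)+b_np_n^{(\alpha,\beta)}(x)+a_np_{n+1}^{(\alpha,\beta)}(x),\qquad n\in\mathbb{N},
\]
where $a_n>0$ and the first term on the right is absent for $n=0$. The coefficients, whose values will not be needed, form a symmetric tridiagonal matrix $J^{(\alpha,\beta)}$. The heat semigroup is the one generated by $J^{(\alpha,\beta)}-I$, namely
\begin{equation}
\label{eq:W}
W_t^{(\alpha,\beta)}f(n)=\sum_{m=0}^\infty f(m)K_t^{(\alpha,\beta)}(m,n),\qquad t\ge0,
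\end{equation}
with
\[
K_t^{(\alpha,\beta)}(m,n)=\int_{-1}^1e^{-t(1-x)}p_m^{(\alpha,\beta)}(x)p_n^{(\alpha,\beta)}(x)\,d\mu_{\alpha,\beta}(x).
\]
Subordination produces the Poisson semigroup
\begin{equation}
\label{eq:P}
P_t^{(\alpha,\beta)}f(n)=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-u}}{\sqrt u}\,W^{(\alpha,\beta)}_{t^2/(4u)}f(n)\,du,
\end{equation}
and the two maximal operators are
\[
W_*^{(\alpha,\beta)}f(n)=\sup_{t>0}|W_t^{(\alpha,\beta)}f(n)|,\qquad
P_*^{(\alpha,\beta)}f(n)=\sup_{t>0}|P_t^{(\alpha,\beta)}f(n)|.
\]

For a weight $w$, that is, a sequence of positive numbers, the spaces $\ell^p(\mathbb{N},w)$ and $\ell^{1,\infty}(\mathbb{N},w)$ are defined by the finiteness of
\[
\|f\|_{\ell^p(\mathbb{N},w)}=\Big(\sum_{n=0}^\infty|f(n)|^pw(n)\Big)^{1/p},\qquad
\|f\|_{\ell^{1,\infty}(\mathbb{N},w)}=\sup_{\lambda>0}\lambda\sum_{|f(n)|>\lambda}w(n).
\]
The Muckenhoupt class $A_p(\mathbb{N})$, $1\le p<\infty$, consists of the weights for which
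\[
\sup_E\Big(\frac1{\#E}\sum_{n\in E}w(n)\Big)\Big(\frac1{\#E}\sum_{n\in E}w(n)^{-1/(p-1)}\Big)^{p-1}<\infty.
\]
Here $E$ runs over the finite intervals of $\mathbb{N}$, and for $p=1$ the second factor is read as $\max_{n\in E}w(n)^{-1}$.

Arenas, Ciaurri, and Labarga \cite[Theorem~4.1]{ACL} proved that, for $\alpha,\beta\ge-1/2$, the operator $W_*^{(\alpha,\beta)}$ is bounded on $\ell^p(\mathbb{N},w)$ when $1<p<\infty$ and $w\in A_p(\mathbb{N})$, and is of weak type $(1,1)$ when $w\in A_1(\mathbb{N})$. Their theorem followed those of \cite{CGRTV} for the discrete Laplacian and of \cite{BCFR} for ultraspherical expansions. Its proof combines an $\ell^2$ maximal theorem, the local vector-valued Calder\'on--Zygmund theory of \cite{BCFR}, and size and smoothness estimates for the kernel. These estimates come from iterating a recursion for a six-parameter family of integrals of Jacobi polynomials. The later works of Horv\'ath \cite{Horvath}, on related orthogonal systems, and of Betancor and De Le\'on-Contreras \cite{BDL}, on variation operators, rest on the same scheme.

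Our purpose is to replace that scheme by the single inequality
\begin{equation}
\label{eq:main}
|K_t^{(\alpha,\beta)}(m,n)|\le Ce^{-t}I_{|m-n|}(t),\qquad \alpha\ge-1/2,\quad\beta>-1,
\end{equation}
where $I_j$ is the modified Bessel function. Up to the constant, the right-hand side is the heat kernel on $\mathbb{Z}$, a symmetric and decreasing probability distribution. So \eqref{eq:main} gives at once $W_*^{(\alpha,\beta)}f\le CMf$, where
\[
Mf(n)=\sup_{r\in\mathbb{N}}\frac1{2r+1}\sum_{m\in\mathbb{N},\,|m-n|\le r}|f(m)|
\]
is the Hardy--Littlewood maximal function. The proof of \eqref{eq:main} takes one division by a Chebyshev polynomial. The whole argument quotes two classical results: Szeg\H{o}'s bound for the size of a Jacobi polynomial, and Muckenhoupt's theorem for the maximal function. The proof in \cite{ACL} also depends on both, on the second through the weighted Calder\'on--Zygmund theory.

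We have not found \eqref{eq:main} in the literature. The closest estimate we know is $|K_t^{(\alpha,\beta)}(m,n)|\le Ct^{1/2}|m-n|^{-2}$, for $\alpha,\beta\ge-1/2$ and $m\neq n$, which is \cite[Lemma~3.2]{ACL}. It serves there to define the semigroup on $\ell^\infty(\mathbb{N})$. Together with an on-diagonal bound it would also lead to control by $M$, but its proof needs two rounds of the recursion mentioned above. Several of our ingredients are borrowed. Subtracting a polynomial of low degree is the usual way to estimate functions of banded matrices \cite{DMS,BS}. Chebyshev polynomials were used by Carne \cite{Carne} to compare reversible Markov chains with the simple random walk. The polynomial that we subtract, the interpolant at the Chebyshev nodes, is suggested by Markov's theorem on best $L^1$ approximation (see \cite[Ch.~3]{DL}). Finally, the passage from a decreasing majorant to $M$ is standard \cite[Ch.~III, \S2]{Stein}.

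Section~\ref{sec:matrices} contains the division argument, which works for general Jacobi matrices. In Section~\ref{sec:kernel} we apply it to obtain \eqref{eq:main}, and in Section~\ref{sec:max} we deduce the weighted inequalities. The last section transfers Muckenhoupt's theorem from $\mathbb{R}$ to $\mathbb{N}$ and shows that the restriction on $\alpha$ is necessary.

Constants denoted by $C$ may change from line to line. They depend only on $\alpha$ and $\beta$ and, in norm inequalities, on $p$ and $w$.

\section{A comparison theorem for Jacobi matrices}
\label{sec:matrices}

In this section $\mu$ is any finite positive measure on $[-1,1]$ with infinite support, and $\{p_n\}_{n\ge0}$ are its orthonormal polynomials. If $J$ is the corresponding Jacobi matrix and $G$ is continuous, the entries of $G(J)$ are the integrals $\int Gp_mp_n\,d\mu$. We shall compare them with the Fourier coefficients
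\[
\widehat G(j)=\frac1\pi\int_0^\pi G(\cos\theta)\cos(j\theta)\,d\theta,\qquad j\in\mathbb{Z}.
\]
Let $\mathcal{A}$ be the class of entire functions of the form
\[
G(x)=\sum_{N=0}^\infty c_N(1+x)^N,\qquad c_N\ge0.
\]
Every such function is non-negative and non-decreasing on $[-1,1]$. For $\mathcal{A}$, a bound on the diagonal implies a bound for all the entries.

\begin{thm}
\label{thm:comparison}
Assume that there is a constant $B$ such that
\begin{equation}
\label{eq:diagonal}
\int_{-1}^1Rp_n^2\,d\mu\le B\widehat R(0),\qquad R\in\mathcal{A},\quad n\in\mathbb{N}.
\end{equation}
Then
\[
\left|\int_{-1}^1Gp_mp_n\,d\mu\right|\le2B\,\widehat G(m-n),\qquad G\in\mathcal{A},\quad m,n\in\mathbb{N}.
\]
\end{thm}

The proof uses two elementary properties of $\mathcal{A}$. As usual, $T_k$ is the Chebyshev polynomial, $T_k(\cos\theta)=\cos(k\theta)$.

\begin{lem}
\label{lem:class}
Let $G\in\mathcal{A}$.
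\begin{enumerate}
\item[a)] The even sequence $\widehat G$ satisfies $\widehat G(0)\ge\widehat G(1)\ge\dots\ge0$ and $\sum_{j\in\mathbb{Z}}\widehat G(j)=G(1)$.
\item[b)] For each $k\in\mathbb{N}$ we can write $G=Q+T_kR$, where $R\in\mathcal{A}$ and $Q$ is a polynomial of degree less than $k$ (with $Q=0$ if $k=0$).
\end{enumerate}
\end{lem}

\begin{proof}
For $G(x)=(1+x)^N$, part a) is read from
\[
(1+\cos\theta)^N=2^{-N}\big(e^{i\theta/2}+e^{-i\theta/2}\big)^{2N}=2^{-N}\sum_{|j|\le N}\binom{2N}{N+j}e^{ij\theta}.
\]
The general case follows by multiplying by $c_N$ and summing.

For b), take $z\in[-1,1]$. The entire function
\[
\frac{G(x)-G(z)}{x-z}=\sum_{N=1}^\infty c_N\sum_{l=0}^{N-1}(1+z)^{N-1-l}(1+x)^l
\]
belongs to $\mathcal{A}$. Thus, division by $x-z$ leaves a constant remainder and a quotient in $\mathcal{A}$. If $k\ge1$, then $T_k(x)=2^{k-1}(x-z_1)\cdots(x-z_k)$ with all $z_l\in(-1,1)$, and we divide successively by these $k$ factors. If $k=0$, we take $R=G$.
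\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
We may suppose that $k=m-n\ge0$. Write $G=Q+T_kR$ as in Lemma~\ref{lem:class}. The polynomial $Qp_n$ has degree less than $m$, so it is orthogonal to $p_m$. Since $|T_k|\le1$ and $R\ge0$ on $[-1,1]$, hypothesis \eqref{eq:diagonal} gives
\[
\left|\int_{-1}^1Gp_mp_n\,d\mu\right|=\left|\int_{-1}^1T_kRp_mp_n\,d\mu\right|\le\int_{-1}^1R\,\frac{p_m^2+p_n^2}2\,d\mu\le B\widehat R(0).
\]
On the other hand, $\widehat Q(k)=0$, and $\widehat R(2k)\ge0$ by Lemma~\ref{lem:class}~a). Therefore
\[
\widehat G(k)=\frac1\pi\int_0^\pi R(\cos\theta)\cos^2(k\theta)\,d\theta=\frac{\widehat R(0)+\widehat R(2k)}2\ge\frac{\widehat R(0)}2.\qedhere
\]
\end{proof}

\section{An estimate for the kernel of $W_t^{(\alpha,\beta)}$}
\label{sec:kernel}

For $t\ge0$, the function
\[
G_t(x)=e^{-t(1-x)}=e^{-2t}\sum_{N=0}^\infty\frac{t^N}{N!}(1+x)^N
\]
is in $\mathcal{A}$, and $G_t(1)=1$. We put $h_t=\widehat{G_t}$. The integral formula for the modified Bessel function says that $h_t(j)=e^{-t}I_{|j|}(t)$, but all we shall use about $h_t$ is Lemma~\ref{lem:class}~a).

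To verify \eqref{eq:diagonal} we recall Szeg\H{o}'s bound \cite[Theorem~7.32.2 and (7.32.6)]{Szego}: for $\alpha\ge-1/2$ and any real $\beta$,
\begin{equation}
\label{eq:Szego}
|P_n^{(\alpha,\beta)}(\cos\theta)|\le Cn^{-1/2}\theta^{-\alpha-1/2},\qquad0<\theta\le\pi/2,\quad n\ge1.
\end{equation}
Moreover, $w_n^{(\alpha,\beta)}\le Cn^{1/2}$ for $n\ge1$, by \cite[(4.3.3)]{Szego} and Stirling's formula.

\begin{propo}
\label{propo:kernel}
Let $\alpha\ge-1/2$ and $\beta>-1$. Then
\[
|K_t^{(\alpha,\beta)}(m,n)|\le Ch_t(m-n),\qquad m,n\in\mathbb{N},\quad t\ge0.
\]
\end{propo}

\begin{proof}
By Theorem~\ref{thm:comparison} with $G=G_t$, we only have to check \eqref{eq:diagonal} for $\mu=\mu_{\alpha,\beta}$ and $p_n=p_n^{(\alpha,\beta)}$. In the variable $x=\cos\theta$, the density of $\mu$ is
\[
(1-\cos\theta)^\alpha(1+\cos\theta)^\beta\sin\theta\le C\theta^{2\alpha+1},\qquad 0<\theta\le\pi/2.
\]
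On the same interval $p_n(\cos\theta)^2\le C\theta^{-2\alpha-1}$, by \eqref{eq:Szego} if $n\ge1$ and trivially if $n=0$. So, for $R\in\mathcal{A}$,
\[
\int_0^1Rp_n^2\,d\mu\le C\int_0^{\pi/2}R(\cos\theta)\,d\theta\le C\widehat R(0).
\]
For the other half of the interval it is enough to use that $R$ is non-negative and non-decreasing, and that $p_n$ has norm one:
\[
\int_{-1}^0Rp_n^2\,d\mu\le R(0)\le\frac2\pi\int_0^{\pi/2}R(\cos\theta)\,d\theta\le2\widehat R(0).\qedhere
\]
\end{proof}

\section{Weighted estimates for the maximal operators}
\label{sec:max}

We can now state the main result. For $\beta\ge-1/2$, parts (a) and (b) are \cite[Theorem~4.1]{ACL}.

\begin{thm}
\label{thm:max}
Let $\alpha\ge-1/2$ and $\beta>-1$. For every sequence $f$,
\begin{equation}
\label{eq:pointwise}
\sup_{t>0}\sum_{m=0}^\infty|f(m)K_t^{(\alpha,\beta)}(m,n)|\le CMf(n),\qquad n\in\mathbb{N}.
\end{equation}
In each of the following cases the series \eqref{eq:W} converges absolutely and the stated inequality holds.
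\begin{enumerate}
\item[(a)] For $1<p<\infty$, $w\in A_p(\mathbb{N})$, and $f\in\ell^p(\mathbb{N},w)$,
\[
\|W_*^{(\alpha,\beta)}f\|_{\ell^p(\mathbb{N},w)}\le C\|f\|_{\ell^p(\mathbb{N},w)}.
\]
\item[(b)] For $w\in A_1(\mathbb{N})$ and $f\in\ell^1(\mathbb{N},w)$,
\[
\|W_*^{(\alpha,\beta)}f\|_{\ell^{1,\infty}(\mathbb{N},w)}\le C\|f\|_{\ell^1(\mathbb{N},w)}.
\]
\end{enumerate}
\end{thm}

Formula \eqref{eq:P} averages the heat semigroup against a probability measure. Hence $P_*^{(\alpha,\beta)}f\le W_*^{(\alpha,\beta)}f$, and we also recover \cite[Corollary~4.2]{ACL}.

\begin{cor}
For $\alpha\ge-1/2$ and $\beta>-1$, the inequalities in \textup{(a)} and \textup{(b)} remain true with $P_*^{(\alpha,\beta)}$ in place of $W_*^{(\alpha,\beta)}$.
\end{cor}

We need the well-known discrete form of Muckenhoupt's theorem. Its deduction from the continuous one is recalled in the next section.

\begin{lem}
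\label{lem:M}
The operator $M$ is bounded on $\ell^p(\mathbb{N},w)$ if $1<p<\infty$ and $w\in A_p(\mathbb{N})$, and from $\ell^1(\mathbb{N},w)$ into $\ell^{1,\infty}(\mathbb{N},w)$ if $w\in A_1(\mathbb{N})$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Fix $t>0$ and set $\gamma_r=h_t(r)-h_t(r+1)$ for $r\in\mathbb{N}$. By Lemma~\ref{lem:class}~a),
\[
\gamma_r\ge0,\qquad h_t(j)=\sum_{r\ge|j|}\gamma_r,\qquad\sum_{r=0}^\infty(2r+1)\gamma_r=\sum_{j\in\mathbb{Z}}h_t(j)=1.
\]
Consequently,
\[
\sum_{m=0}^\infty|f(m)|h_t(m-n)=\sum_{r=0}^\infty\gamma_r\sum_{m\in\mathbb{N},\,|m-n|\le r}|f(m)|\le Mf(n),
\]
and Proposition~\ref{propo:kernel} yields \eqref{eq:pointwise}. In cases (a) and (b), Lemma~\ref{lem:M} shows that $Mf$ is finite at every point, because $w$ is positive. Thus \eqref{eq:W} converges absolutely and $W_*^{(\alpha,\beta)}f\le CMf$. Both inequalities now follow from Lemma~\ref{lem:M}.
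\end{proof}

The next result is independent of the proof above. It shows that Theorem~\ref{thm:max} fails for all the remaining parameters, even when $w\equiv1$.

\begin{propo}
\label{propo:sharp}
Let $-1<\alpha<-1/2$ and $\beta>-1$. Then $W_*^{(\alpha,\beta)}$ is not bounded on $\ell^p(\mathbb{N})$ for $1<p<2/(2\alpha+3)$, and it does not map $\ell^1(\mathbb{N})$ into $\ell^{1,\infty}(\mathbb{N})$.
\end{propo}

\section{Auxiliary results}
\label{sec:aux}

Let $M_{\mathbb{R}}$ be the uncentred Hardy--Littlewood maximal operator on the line, and let $A_p(\mathbb{R})$ be defined as $A_p(\mathbb{N})$, with integral averages over bounded intervals (and the essential supremum if $p=1$). Muckenhoupt's theorem (\cite{Muck}; see also \cite[Ch.~7]{Duo}) states that $M_{\mathbb{R}}$ is bounded on $L^p(\mathbb{R},v)$ for $1<p<\infty$ and $v\in A_p(\mathbb{R})$, and from $L^1(\mathbb{R},v)$ into $L^{1,\infty}(\mathbb{R},v)$ for $v\in A_1(\mathbb{R})$.

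\begin{proof}[Proof of Lemma~\ref{lem:M}]
Extend each sequence $u$ to the line by $\widetilde u(x)=u(\lfloor|x|\rfloor)$. If $S\subset\mathbb{R}$ is an interval of length $L\in(0,\infty)$, then $E=\{\lfloor|x|\rfloor:x\in S\}$ is an interval of $\mathbb{N}$ with $\#E\le L+2$. For $u\ge0$,
\[
\frac1L\int_S\widetilde u(x)\,dx\le\frac{\min\{L,2\}}L\sum_{n\in E}u(n)\le\frac4{\#E}\sum_{n\in E}u(n).
\]
We apply this to $w$ and, if $p>1$, to $w^{-1/(p-1)}$. If $p=1$, we note that $\sup_S\widetilde w^{-1}=\max_Ew^{-1}$. In both cases $w\in A_p(\mathbb{N})$ implies $\widetilde w\in A_p(\mathbb{R})$. Averaging over $[n-r,n+r+1]$ shows that $Mf(n)\le M_{\mathbb{R}}\widetilde f(x)$ for $n\le x<n+1$. Since $\|\widetilde f\|_{L^p(\mathbb{R},\widetilde w)}^p=2\|f\|_{\ell^p(\mathbb{N},w)}^p$, Muckenhoupt's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo:sharp}]
We drop the superscripts $(\alpha,\beta)$. By the recurrence relation, $\int(1+x)^Np_mp_n\,d\mu_{\alpha,\beta}$ is the $(m,n)$ entry of $(I+J)^N$, so $K_t$ is the matrix
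\begin{equation}
\label{eq:series}
e^{-2t}\sum_{N=0}^\infty\frac{t^N}{N!}(I+J)^N.
\end{equation}
The entries of $I+J$ are non-negative, because $a_n>0$ and $1+b_n=\int(1+x)p_n^2\,d\mu_{\alpha,\beta}$. The sequence $\varphi(m)=p_m(1)=w_m\binom{m+\alpha}m$ satisfies $(I+J)\varphi=2\varphi$ and $0<\varphi(m)\le C(m+1)^{\alpha+1/2}$. Summing non-negative terms in \eqref{eq:series}, we obtain
\begin{equation}
\label{eq:invariant}
\sum_{m=0}^\infty K_t(0,m)\varphi(m)=\varphi(0)>0,\qquad t>0.
\end{equation}

Let $f$ be the indicator function of $\{0\}$, so that $W_*f(m)=\sup_{t>0}K_t(0,m)$. For $1<p<2/(2\alpha+3)$ and $p'=p/(p-1)$ we have $\varphi\in\ell^{p'}(\mathbb{N})$. If $W_*f$ belonged to $\ell^p(\mathbb{N})$, then $\varphi\, W_*f$ would be a summable majorant for the series in \eqref{eq:invariant}. Each of its terms tends to zero as $t\to\infty$, by the integral defining $K_t$, and this contradicts \eqref{eq:invariant}. Hence $W_*f\notin\ell^p(\mathbb{N})$. As $\ell^{1,\infty}(\mathbb{N})\subset\ell^p(\mathbb{N})$, the second assertion follows too.
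\end{proof}

\begin{rem}
The representation \eqref{eq:series} is valid for all $\alpha,\beta>-1$, so the heat kernel is always non-negative and the absolute value in \eqref{eq:main} can be removed. Positivity was obtained in \cite[Theorem~3.3]{ACL} for $\alpha\ge\beta\ge-1/2$, from Gasper's linearization formula.
\end{rem}

\end{document}
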